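\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\d{\,{\rm d}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Best constants in log-type ultra-analyticity]{Asymptotically exact constants in the log-type ultra-analyticity of elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Wang proved a log-type ultra-analytic bound for $L^p$ solutions of $\Delta u=W\cdot\nabla u+Vu$ in $\R^d$, where $W$ and $V$ are bounded entire functions of exponential type. We determine the best constant for the derivatives of order $n$ up to a factor $1+o(1)$ as $n\to\infty$. If $p<\infty$ or $d=1$, the answer is explicit, is independent of the dimension, and is given by a Kummer function. If $p=\infty$ and $d\ge2$, the same asymptotic formula holds with a strictly larger constant factor. We also prove the endpoint case of the estimate of Dong and Wang.
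\end{abstract}
\maketitle

\section{Introduction and the main results}

A function on $\R^d$ is called ultra-analytic if it extends to an entire function on $\C^d$. Solutions of elliptic equations inherit analyticity from the coefficients \cite{MN}, but for ultra-analytic coefficients there is a quantitative loss. Our aim is to compute this loss for the equation
\begin{equation}\label{eq}
\Delta u=W(x)\cdot\nabla u+V(x)u,\qquad x\in\R^d,
\end{equation}
where $W:\R^d\to\C^d$ and $V:\R^d\to\C$ satisfy, for some $\sigma>0$,
\begin{equation}\label{coef}
|\partial^\alpha W(x)|\le\sigma^{|\alpha|},\quad|\partial^\alpha V(x)|\le\sigma^{|\alpha|},\qquad x\in\R^d,\ \alpha\in\mathbb N_0^d.
\end{equation}
Here $|W|$ is the Euclidean norm. For $1\le p\le\infty$, let $M_n=M_n(d,p,\sigma)$ be the smallest constant such that
\[
\max_{|\alpha|=n}\|\partial^\alpha u\|_{L^p(\R^d)}\le M_n\|u\|_{L^p(\R^d)}
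\]
for all such $W,V$ and all solutions $u\in L^p(\R^d)$ of \eqref{eq}.

Dong and Wang \cite{DW}, who write $C_0$ for $\sigma$, proved that for every $\kappa>1$,
\begin{equation}\label{DW}
M_n\le\Big(\kappa\sigma+K\Big(\frac1{\log\kappa}+1\Big)\Big)^n\frac{n!}{\log^n(n+e)},
\end{equation}
with $K=K(d,p)$ and an additional factor $K$ when $p=1$, $d\ge2$. They also showed, for $p=\infty$, that the power of the logarithm cannot be increased and that $\kappa<1$ is impossible. Dong, Hu and Wang \cite{DHW} obtained analogous results for fractional and nonlocal equations with a potential. Their upper bounds also lose an arbitrary factor greater than one in front of the type.

We first show that this factor is unnecessary.

\begin{theorem}[The endpoint $\kappa=1$]\label{thm-1}
There is a constant $K=K(d)$ such that for all $p\in[1,\infty]$, $\sigma>0$ and $n\ge0$,
\[
M_n\le(\sigma+K)^n\frac{n!}{\log^n(n+e)}.
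\]
\end{theorem}

For fixed $\sigma$, even this bound exceeds $M_n$ by a factor that is exponential in $n$. To describe the true size of $M_n$, put $\nu=1/\sigma$, $P=2\pi/\sigma$, and
\[
u_*(s)={}_1F_1(\nu;1;\nu e^{-i\sigma s})=\sum_{k\ge0}q(k)e^{-ik\sigma s},\qquad q(\xi)=\frac{\Gamma(\xi+\nu)\,\nu^\xi}{\Gamma(\nu)\Gamma(\xi+1)^2}.
\]
Since $\sigma^2(\xi+1)^2q(\xi+1)=(\sigma\xi+1)q(\xi)$, the function $u_*(x_1)$ solves \eqref{eq} with
\begin{equation}\label{model}
W_*=-ie^{-i\sigma x_1}e_1,\qquad V_*=-e^{-i\sigma x_1}.
\end{equation}
Define $\lambda_n>1$ by $\lambda_n\log\lambda_n=\sigma n$, and set
\begin{gather*}
m_n=m_{n,\infty}=\frac{\lambda_n^{\,n+\nu-1}e^{\nu\lambda_n-n}}{\sqrt{\log\lambda_n}},\qquad
m_{n,p}=m_n\Big(\frac{2\pi\log\lambda_n}{p\sigma\lambda_n}\Big)^{\frac1{2p}}\quad(p<\infty),\\
A_*=\frac{\nu^\nu}{\Gamma(\nu+1)},\qquad\gamma_p=\frac{A_*}{\|u_*\|_{L^p(0,P)}}.
\end{gather*}
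Our main result is the following.

\begin{theorem}[Exact asymptotics]\label{thm-2}
For every $d\ge1$, $p\in[1,\infty]$ and $\sigma>0$, the limit $\gamma=\lim_{n\to\infty}M_n/m_{n,p}$ exists and belongs to $(0,\infty)$.
\begin{itemize}
\item[(i)] If $p<\infty$ or $d=1$, then $\gamma=\gamma_p$ and
\[
\frac{\|u_*^{(n)}\|_{L^p(0,P)}}{\|u_*\|_{L^p(0,P)}}\le M_n\le(1+o(1))\frac{\|u_*^{(n)}\|_{L^p(0,P)}}{\|u_*\|_{L^p(0,P)}}.
\]
\item[(ii)] If $p=\infty$ and $d\ge2$, then $\gamma>\gamma_\infty$.
\end{itemize}
\end{theorem}

For example, if $d=\sigma=1$ and $p=\infty$, then $u_*=\exp(e^{-is})$ and $M_n$ is asymptotic to the $n$th Bell number. In general, the definition of $\lambda_n$ gives
\[
m_{n,p}=\frac{\sigma^nn!}{\log^n(n+e)}\exp\Big((1+o(1))\frac{n\log\log n}{\log n}\Big),
\]
so the constant $K$ cannot be dropped from Theorem \ref{thm-1}. Part (ii) shows that the range of $(d,p)$ in part (i) is optimal for every $\sigma$. We do not have a closed formula for $\gamma$ in case (ii).

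To prove Theorem \ref{thm-2}, we study $v(t,x)=u(x+ite_1)$. An energy estimate bounds $v$ up to a power of $\lambda=e^{\sigma t}$. This is enough to show that $v_t$ nearly solves a heat equation in the transversal variables, with diffusivity $1/\lambda$. The Feynman--Kac formula then removes the power of $\lambda$. It also shows that maximal growth occurs only over lines on which the coefficients agree with a translate of \eqref{model}. When $p<\infty$, such lines matter only if they fill a set of positive measure, and then analyticity determines the coefficients everywhere. When $p=\infty$, one line suffices, which accounts for (ii).

Continuing an elliptic equation to a hyperbolic one in the complex domain is a classical device; see \cite{Ga}. The estimate in Section \ref{sec-2} is a physical-space relative of the exponential Fourier weights used in \cite{FT,DHW}. The function $u_*$ refines the example $\exp(Ae^{i\sigma x})$ of \cite{DW}. The idea of placing a measure on the set of translated solutions, used in Section \ref{sec-p}, comes from \cite{AM,SS}.

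We write $|y|_1=\sum_j|y_j|$, and $f\sim g$ means $f/g\to1$. In Section \ref{sec-2}, $K$ depends only on $d$. Afterwards, $C$ and the constants in $\lesssim$ and $O(\cdot)$ may depend on $d,\sigma,p$, but never on $u,W,V$.

\section{The endpoint estimate: Proof of Theorem \ref{thm-1}}\label{sec-2}

By Taylor's formula, $W$ and $V$ are entire and
\begin{equation}\label{coefC}
|\partial^\alpha W(x+iy)|,\ |\partial^\alpha V(x+iy)|\le\sigma^{|\alpha|}e^{\sigma|y|_1}.
\end{equation}
We shall use the standard interior estimate
\begin{equation}\label{interior}
|f(0)|+|\nabla f(0)|\le K\big(\|f\|_{L^1(B_1)}+\|\Delta f-W\cdot\nabla f-Vf\|_{L^\infty(B_1)}\big),
\end{equation}
valid for complex coefficients with $|W|,|V|\le1$. Put
\[
\cN u(x)=\int_{\R^d}|u(y)|e^{-|x-y|}\d y.
\]
Then $\cN u(x)\le e^{|x-y|}\cN u(y)$ and $\|\cN u\|_{L^p}\le K\|u\|_{L^p}$.

\begin{lemma}\label{lem-path}
Every solution of \eqref{eq} with $\cN u(0)<\infty$ is entire. For every polygonal path $\mathcal C\subset\R^d$ from $0$ to $y$,
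\[
|u(x+iy)|\le Ke^{d\sigma|y|_1/2}\exp\Big(\int_{\mathcal C}\big(e^{\sigma|\eta|_1}+3\big)|{\rm d}\eta|\Big)\cN u(x).
\]
\end{lemma}

\begin{proof}
We may take $x=0$. Let $\|f\|^2=\int|f|^2e^{-2|x|}\d x$. By \eqref{interior}, $|u(x)|\le Ke^{|x|}\cN u(0)$ and $\|\nabla u\|\le K\|u\|$. The first bound gives $\|u\|\le K\cN u(0)$.

Summing interior $H^2$ estimates over unit cubes, we get $\|\nabla^2f\|\le K(\|\Delta f\|+\|f\|)$. Thus $U_n=\max_{|\alpha|=n}\|\partial^\alpha u\|$ satisfies
\[
U_{n+2}\le K\sum_{k=0}^n\binom nk\sigma^{n-k}(U_{k+1}+U_k).
\]
Hence $U_n\le F^{(n)}(0)$, where $F$ is the entire solution of $F''=Ke^{\sigma t}(F'+F)$ with $F(0)=U_0$ and $F'(0)=U_1$. It follows that $u$ is entire, and that $u_y=u(\cdot+iy)$ depends smoothly on $y$ in each Sobolev space with weight $e^{-2|x|}$.

The function $u_y$ solves \eqref{eq} with coefficients bounded by $\Lambda=e^{\sigma|y|_1}$. Testing with $\overline{u_y}e^{-2|x|}$ gives
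\[
\|\nabla u_y\|^2\le(\Lambda+2)\|\nabla u_y\|\|u_y\|+\Lambda\|u_y\|^2,
\]
so $\|\nabla u_y\|\le(\Lambda+3)\|u_y\|$. Since $\nabla_yu_y=i\nabla u_y$, Gronwall's inequality along $\mathcal C$ bounds $\|u_y\|$. Finally, \eqref{interior} at scale $1/\Lambda$ gives $|u_y(0)|\le K\Lambda^{d/2}\|u_y\|$.
\end{proof}

Let $|\alpha|=n\ge1$. Cauchy's inequality with radii $t\alpha_j/n$ and Stirling's formula give
\begin{equation}\label{cauchy}
|\partial^\alpha u(x)|\le Kn^{d/2}\frac{n!}{t^n}\sup_{|z_j|\le t\alpha_j/n}|u(x+z)|,\qquad t>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Condition \eqref{coef} weakens as $\sigma$ increases, so we may assume $\sigma\ge1$. Let $L=\log(n+e)$ and $t=(L+1)/\sigma$. Then $\nu e^{\sigma t}\le11n/\sigma$. By \eqref{cauchy} and Lemma \ref{lem-path} with straight paths,
\[
M_n\le Kn^{d+4}\Big(1+\frac1L\Big)^{-n}\big(\sigma e^{11/\sigma}\big)^n\frac{n!}{L^n}.
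\]
We have $\sigma e^{11/\sigma}\le\sigma+e^{11}$, and $Kn^{d+4}(1+1/L)^{-n}\le1$ for $n\ge n_0(d)$. This proves the theorem for such $n$.

For $1\le n<n_0$, apply \eqref{interior} to $\partial^\beta u$ with $|\beta|=n-1$. Leibniz's rule and induction on $n$ give $|\partial^\alpha u|\le K\sigma^{n-1}\cN u$ for $|\alpha|=n$. This suffices, because $(\sigma+K')^n\ge K'\sigma^{n-1}$ for every $K'>0$. The case $n=0$ is trivial.
\end{proof}

\section{The shape of derivatives of high order}

Let $\cX$ be the set of triples $\omega=(u,W,V)$ satisfying \eqref{eq}, \eqref{coef} and $\cN u(0)\le1$, with the topology of locally uniform convergence on $\C^d$. It is compact and metrizable, by Lemma \ref{lem-path}, Montel's theorem and Fatou's lemma. In this section $\omega\in\cX$, and all error terms are uniform in $\omega$.

Write $x=(s,x')$ and $W=(W_1,W')$, and let $\nabla',\Delta'$ act in $x'$. If $d=1$, the primed terms are absent, and $\R^{d-1}$ is a point of measure one. The reflection $s\mapsto-s$, under which $W_1$ also changes sign, maps $\omega$ to a triple $\tilde\omega\in\cX$. Objects attached to $\tilde\omega$ carry a tilde.

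\subsection{A parabolic inequality}

For $t>0$ put
\[
\lambda=\lambda(t)=e^{\sigma t},\qquad E=E(t)=e^{\nu\lambda+t},\qquad v(t,x)=u(x+ite_1),\qquad G=v_t/E.
\]
Since $v_t=iv_s$, equation \eqref{eq} becomes
\begin{equation}\label{wave}
v_{tt}=\Delta'v+\lambda(av_t+b\cdot\nabla'v+cv),
\end{equation}
where $(a,b,c)(t,x)=\lambda^{-1}(iW_1,-W',-V)(x+ite_1)$. By \eqref{coefC}, each $x$-derivative of $a,b,c$ is bounded, and
\begin{equation}\label{abc}
|c|\le1,\qquad|b|^2\le1-|a|^2\le2|1-a|.
\end{equation}
Moreover, $e^{i\sigma s}a$ and $e^{i\sigma s}c$ are holomorphic functions of $s+it$, bounded by one in the upper half-plane. The Schwarz--Pick lemma gives
\begin{equation}\label{pick}
|a_t|=|a_s+i\sigma a|\le(1-|a|)/t\le|1-a|/t.
\end{equation}
Integrating this, and applying Harnack's inequality for $c$, we get for $t\ge1$
\begin{equation}\label{harnack}
|1-a(1,x)|\le t|1-a(t,x)|,\qquad1-\re c(1,x)\le t\big(1-\re c(t,x)\big).
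\end{equation}
If $a(1,\theta,x')=1$, the maximum principle gives $a(t,s,x')=e^{-i\sigma(s-\theta)}$ for all $t$ and $s$. The same holds for $c$.

For $t\ge2$ and $|y'|\le1$, apply Lemma \ref{lem-path} to the path with vertices $0$, $(t-\tau,0)$, $(t,y')$, where $\tau=|y'|^{1/2}$. On its second segment, $e^{\sigma|\eta|_1}|{\rm d}\eta|\le(1+C|y'|)e^{\sigma\eta_1}{\rm d}\eta_1$. Therefore
\begin{equation}\label{crude}
|u(x+i(t,y'))|\lesssim\lambda^CE\exp\big(C\lambda|y'|^{3/2}\big)e^{|x|}.
\end{equation}
In the next three lemmas $t\ge t_0$, where $t_0=t_0(d,\sigma)$ is large. Put
\begin{gather*}
v_0=v,\qquad v_1=v_t-\lambda v,\qquad v_2=v_{tt}-2\lambda v_t+\lambda^2v,\\
S(t,x)=\sup_{|y-x|\le d\lambda^{-1/2}}|v(t,y)|+\lambda^{-2}Ee^{|x|},\qquad w=w(t)=\lambda^{-0.47}.
\end{gather*}

\begin{lemma}\label{lem-freq}
For $0\le j,k\le2$ we have $|\nabla'^kv_j|\lesssim\lambda^{j/2+2k/3+0.01}S$.
\end{lemma}

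\begin{proof}
Fix $t,x$ and let
\[
f(z)=e^{i\sqrt\lambda z_1}u\big(x+ite_1+(\lambda^{-1/2}z_1,\lambda^{-2/3}z')\big).
\]
For $|h|\le\lambda^{-1/2}$ we have $E(t+h)\lesssim E(t)e^{\lambda h}$. Hence \eqref{crude} gives $|f|\lesssim\lambda^CEe^{|x|}$ on the unit polydisc. By Taylor's formula and the equivalence of norms on polynomials of degree less than $m$,
\[
|\partial^\beta f(0)|\le C_m\rho^{-|\beta|}\Big(\sup_{[-\rho,\rho]^d}|f|+\rho^m\lambda^CEe^{|x|}\Big),\qquad|\beta|\le4<m,\quad0<\rho\le\tfrac12.
\]
Take $\rho=\lambda^{-1/400}$ and a large fixed $m$. The lemma follows, since
\[
|\partial_{z_1}^j\nabla'^kf(0)|=\lambda^{-j/2-2k/3}|\nabla'^kv_j(t,x)|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-window}
If $|1-a(t,x)|\ge w$, then $|G(t,x)|\lesssim\lambda^{-1}e^{|x|}$.
\end{lemma}

\begin{proof}
Rewrite \eqref{wave} as
\[
\lambda^2(1-a)v=-v_2+\lambda(a-2)v_1+\Delta'v+\lambda b\cdot\nabla'v+\lambda cv.
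\]
By Lemma \ref{lem-freq} and \eqref{abc},
\[
|1-a||v|\lesssim\lambda^{0.01}\big(\lambda^{-1/2}+|1-a|^{1/2}\lambda^{-1/3}\big)S.
\]
Thus $|v|\lesssim\lambda^{-0.02}S$ wherever $|1-a|\ge w/2$. As $a$ is Lipschitz in $x$, this covers all points within distance $O(\lambda^{-1/2})$ of $x$. We iterate the inequality a bounded number of times and then use \eqref{crude}. This gives $S(t,x)\lesssim\lambda^{-2}Ee^{|x|}$. Finally, $|v_t|\le\lambda|v|+|v_1|\lesssim\lambda S$.
\end{proof}

The next lemma removes the factor $\lambda^C$ in \eqref{crude}. Put
\[
D=\lambda|1-a|^2+2(1-\re c)\ge0,
\]
and let $\mathbf B$ be a standard Brownian motion in $\R^{d-1}$.

\begin{lemma}\label{lem-FK}
We have $|G|\lesssim e^{|x|}$ and $S\lesssim\lambda^{-1}Ee^{|x|}$. For $t_0\le\tau\le T$,
\begin{equation}\label{FK}
|G(T,x)|^2\le\mathbb E\Big[|G(\tau,X_\tau)|^2e^{-\int_\tau^TD(t,X_t)\d t}\Big]+C\lambda(\tau)^{-1/7}e^{2|x|},
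\end{equation}
where $X_t=x+\big(0,\mathbf B(2\nu/\lambda(t)-2\nu/\lambda(T))\big)$.
\end{lemma}

\begin{proof}
Let $N(t)=1+\sup_xe^{-|x|}|G(t,x)|$. By Lemma \ref{lem-path} and Cauchy's inequality, $N$ is locally bounded and $N(t_0)\lesssim1$. Write $v/E=G/\lambda+R$, where $R=-v_1/(\lambda E)$. Lemma \ref{lem-freq} gives
\[
\sup_xe^{-|x|}S\lesssim\lambda^{-1}NE+\lambda^{-0.49}\sup_xe^{-|x|}S.
\]
Absorbing the last term and using Lemma \ref{lem-freq} again, we obtain
\begin{equation}\label{R}
S\lesssim\lambda^{-1}NEe^{|x|},\qquad|\nabla'^kR|\lesssim\lambda^{-3/2+2k/3+0.01}Ne^{|x|}\quad(k\le2).
\end{equation}
Since $E'=(\lambda+1)E$, equation \eqref{wave} reads
\[
G_t=\lambda^{-1}\Delta'G+b\cdot\nabla'G-\lambda(1-a)G-(1-c)G+\Delta'R+\lambda b\cdot\nabla'R+\lambda cR.
\]
Let $Q=|G|^2$. We multiply by $2\bar G$, take real parts, and use
\begin{gather*}
2\re(\bar G\Delta'G)=\Delta'Q-2|\nabla'G|^2,\qquad2(1-\re a)-|b|^2\ge|1-a|^2,\\
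2|G||b|\big(|\nabla'G|+\lambda|\nabla'R|\big)\le\lambda|b|^2Q+2\lambda^{-1}|\nabla'G|^2+2\lambda|\nabla'R|^2.
\end{gather*}
Together with \eqref{R}, this gives
\[
Q_t-\lambda^{-1}\Delta'Q+DQ\le2|G|\big(|\Delta'R|+\lambda|R|\big)+2\lambda|\nabla'R|^2\lesssim\lambda^{-1/7}N^2e^{2|x|}.
\]
Apply It\^o's formula to $Q(t,X_t)\exp(-\int_t^TD(r,X_r)\d r)$ as $t$ decreases from $T$ to $\tau$. The usual localization is justified because $Q$ grows at most exponentially in $x$. The Brownian time is at most $2\nu$, so we obtain \eqref{FK} with last term
\[
Ce^{2|x|}\int_\tau^T\lambda(t)^{-1/7}N(t)^2\d t.
\]
With $\tau=t_0$, this gives $N(T)^2\lesssim1+\int_{t_0}^T\lambda^{-1/7}N^2\d t$. Gronwall's inequality shows that $N\lesssim1$, and all the assertions follow.
\end{proof}

\subsection{Gaussian profiles}

In this subsection we work on the line $x'=0$ and omit $x'$ from the notation.

\begin{lemma}\label{lem-profile}
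Let $T$ be large, $\lambda=\lambda(T)$, $w=w(T)$ and $J=[-P/5,P/5]$. Suppose that $|1-a(T,s_1)|\le w$ for some $s_1\in J$. Then there is $s_0=s_1+O(w)$ such that, as $T\to\infty$,
\begin{gather}
\sup_{s\in J}|G(T,s)|\le|G(T,s_0)|+o(1),\label{prof-1}\\
\int_J\Big|G(T,s)-G(T,s_0)e^{-i\lambda(s-s_0)-\sigma\lambda(s-s_0)^2/2}\Big|\d s=o(\lambda^{-1/2}).\label{prof-2}
\end{gather}
For large $T$, the hypothesis cannot hold for both $\omega$ and $\tilde\omega$.
\end{lemma}

\begin{proof}
Within distance $O(w)$ of $(T,s_1)$ we have $|1-a|\lesssim w$. By \eqref{pick}, $a_t=O(w)$ and $a_s=-i\sigma+O(w)$ there. Hence there is $s_0=s_1+O(w)$ such that $a(T,s_0)=1-\delta$ is real, with $0\le\delta\lesssim w$. In the same region,
\[
a(t,s)=1-\delta-i\sigma(s-s_0)+O(w^2).
\]
For $s\in J$ we have $|s-s_0|\le P/2$, and \eqref{pick} gives
\[
|1-a(T,s)|\ge|1-e^{-i\sigma(s-s_0)}|-\delta-|s-s_0|/T.
\]
The right-hand side is at least $w$ if $|s-s_0|\ge Lw$, where $L$ is a large constant. For such $s$, the Gaussian in \eqref{prof-2} is $O(\lambda^{-1})$, and so is $G(T,s)$ by Lemma \ref{lem-window}.

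Now let $|s-s_0|\le Lw$ and $T-w\le t\le T$. By \eqref{abc} and Lemmas \ref{lem-freq} and \ref{lem-FK},
\[
E^{-1}\big(|\Delta'v|+\lambda|b||\nabla'v|+\lambda|v|\big)\lesssim\lambda^{0.01}\big(\lambda^{1/3}+w^{1/2}\lambda^{2/3}\big)\lesssim\lambda^{0.45}.
\]
Since $\lambda w^2=\lambda^{0.06}$ and $G_s=-iv_{tt}/E$, equation \eqref{wave} yields
\begin{align*}
G_t(t,s_0)&=-\lambda\delta G(t,s_0)+O(\lambda^{0.45}),\\
G_s(T,s)&=-\lambda\big(i(1-\delta)+\sigma(s-s_0)\big)G(T,s)+O(\lambda^{0.45}).
\end{align*}
Integrating the first equation over $[T-w,T]$, we find
\begin{equation}\label{delta}
\lambda\delta|G(T,s_0)|\lesssim\lambda\delta e^{-\lambda\delta w}+\lambda^{0.45}\lesssim\lambda^{0.47}.
\end{equation}
We integrate the second using $\int_0^re^{-\sigma\lambda(r^2-\rho^2)/2}\d\rho\lesssim\lambda^{-1/2}$. The result is
\[
G(T,s)=G(T,s_0)e^{-i\lambda(1-\delta)(s-s_0)-\sigma\lambda(s-s_0)^2/2}+O(\lambda^{-0.05}).
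\]
This proves \eqref{prof-1}. The error term has integral $O(\lambda^{-0.52})$ over $|s-s_0|\le Lw$. Replacing $1-\delta$ by $1$ costs $O(\delta|G(T,s_0)|)$ in $L^1$, which is $O(\lambda^{-0.53})$ by \eqref{delta}. This proves \eqref{prof-2}.

Suppose that the last assertion fails along a sequence $T\to\infty$. By compactness and \eqref{harnack}, there is a triple for which both $a(1,\cdot)$ and $\tilde a(1,\cdot)$ take the value $1$. Then $W_1(s,0)$ is a nonzero multiple of both $e^{-i\sigma s}$ and $e^{i\sigma s}$, which is impossible.
\end{proof}

Put
\[
T_n=\nu\log\lambda_n,\qquad\ell_n=T_n/\sqrt n,\qquad\varphi_n(s)=e^{-s^2/(2\ell_n^2)}.
\]
Then $\lambda(T_n)=\lambda_n=n/T_n$, $\ell_n^2=\log\lambda_n/(\sigma\lambda_n)$ and $m_{n,p}=m_n\|\varphi_n\|_{L^p(\R)}$. We also have
\begin{equation}\label{stirling}
\frac{(n-1)!\,E(T_n)}{T_n^n\sqrt{2\pi\sigma\lambda_n}}\sim m_n,\qquad m_{n+1}\sim\lambda_nm_n.
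\end{equation}
The first relation is Stirling's formula. The second holds because the derivative of $n\log\lambda_n+\nu\lambda_n-n$ with respect to $n$ is $\log\lambda_n$.

\begin{proposition}\label{prop-profile}
Let $I=[-P/8,P/8]$ and $1\le p\le\infty$. As $n\to\infty$,
\[
\big\|m_n^{-1}|\partial_1^nu(\cdot,0)|-A\varphi_n(\cdot-s_*)\big\|_{L^p(I)}=o(\ell_n^{1/p}).
\]
Here $(A,s_*)=(|G(T_n,s_0)|,s_0)$ if Lemma \ref{lem-profile} applies to $\omega$ with $T=T_n$, and $(A,s_*)=(|\tilde G(T_n,s_0)|,-s_0)$ if it applies to $\tilde\omega$. Otherwise $A=s_*=0$.
\end{proposition}

\begin{proof}
Write $T=T_n$ and $\lambda=\lambda_n$. For $s\in I$,
\[
\partial_1^nu(s)=\frac{(n-1)!}{2\pi i}\oint\frac{\partial_1u(z)}{(z-s)^n}\d z,
\]
where the contour is the rectangle with vertices $s\pm2T\pm iT$. On the contour, $|\partial_1u|\lesssim n^CE(T)$, by Lemma \ref{lem-path} and Cauchy's inequality with radius $1/\lambda$. Where $|\re z-s|\ge n^{-2/5}$, we have $|z-s|^{-n}\le T^{-n}\exp(-n^{1/5}/(4T^2))$. That part therefore contributes $O(m_n/n)$.

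For $|r|\le n^{-2/5}$,
\[
(r+iT)^{-n}=(iT)^{-n}e^{i\lambda r}\varphi_n(r)\big(1+O(n^{-1/5})\big).
\]
Let $H(r)=(\sigma\lambda/2\pi)^{1/2}e^{i\lambda r}G(T,r)1_J(r)$. By \eqref{stirling}, the contribution of the upper side has modulus
\[
m_n\big(|\varphi_n*H|(s)+o(1)(\varphi_n*|H|)(s)+O(1/n)\big).
\]
If Lemma \ref{lem-profile} does not apply to $\omega$, then $\|H\|_{L^1}=o(1)$ by Lemma \ref{lem-window}. If it applies, then up to $o(1)$ in $L^1(J)$, $H$ equals $e^{i\lambda s_0}G(T,s_0)$ times the Gaussian density with mean $s_0$ and variance $1/(\sigma\lambda)=o(\ell_n^2)$. The part of this density outside $J$ contributes $O(1/n)$ to the convolution on $I$.

Young's inequality now gives the required approximation for the upper side. The lower side is treated by reflection, and Lemma \ref{lem-profile} applies to at most one of the two sides.
\end{proof}

In particular, translation gives $\|\partial_1^nu(x+\cdot\,e_1)\|_{L^p(I)}\lesssim m_{n,p}\cN u(x)$. Hence, for every solution in $L^p(\R^d)$,
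\begin{equation}\label{pure}
\|\partial_1^nu\|_{L^p}\lesssim m_{n,p}\|u\|_{L^p}.
\end{equation}

\subsection{Mixed derivatives}

\begin{lemma}\label{lem-mixed}
If $|\alpha|=n$ and $\alpha$ has at least two nonzero entries, then $\|\partial^\alpha u\|_{L^p}=o(m_{n,p})\|u\|_{L^p}$, uniformly in $\alpha,u,W,V$.
\end{lemma}

\begin{proof}
Assume that $\alpha_1$ is the largest entry, and put $k=n-\alpha_1$, $T=T_n$, $\lambda=\lambda_n$. We claim that there is a constant $k_0$ such that, for large $n$,
\begin{equation}\label{mixed}
|\partial^\alpha u|\le n^{-1}m_n\cN u\qquad\text{if }k\ge k_0.
\end{equation}
Let $\delta>0$ be a small constant.

{\bf (1) The case $k_0\le k\le\delta\lambda$.} Use Cauchy's inequality with radius $T$ in $z_1$ and radius $\rho=(k/\lambda)^{2/3}$ in the other variables. We have $\alpha!\le k!\,n!\,(d/n)^k$. By \eqref{crude}, its reflection and \eqref{stirling},
\[
|\partial^\alpha u|\le\alpha!\,T^{k-n}\rho^{-k}n^CE(T)e^{Ck}\cN u\le n^Cm_n\big(C(k/\lambda)^{1/3}\big)^k\cN u.
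\]
For $k\le\sqrt\lambda$, the last power is at most $(C\lambda^{-1/6})^{k_0}$. For $\sqrt\lambda<k\le\delta\lambda$, it is at most $2^{-\sqrt\lambda}$ if $\delta$ is small. This gives \eqref{mixed} when $k_0$ is large.

{\bf (2) The case $k>\delta\lambda$.} Two of the radii in \eqref{cauchy} with $t=T$, say the first two, are at least $2h$, where $h=\delta/(2d)$. Let $y$ be the imaginary part of a point of that polydisc.

If $|y|_1\le T-h$, join $0$ to $y$ by a segment. Otherwise $|y_1|,|y_2|\ge h$, and we pass through the vertex $y-h(\operatorname{sgn}y_1)e_1-h(\operatorname{sgn}y_2)e_2$. On the last segment, $|{\rm d}\eta|=2^{-1/2}{\rm d}|\eta|_1$. In both cases,
\[
\int_{\mathcal C}e^{\sigma|\eta|_1}|{\rm d}\eta|\le(\nu-\delta')\lambda
\]
for a constant $\delta'>0$. Lemma \ref{lem-path} gives $|\partial^\alpha u|\le n^Ce^{-\delta'\lambda}m_n\cN u$, and \eqref{mixed} is proved. Since $m_n\lesssim n^{1/2}m_{n,p}$, the lemma follows for $k\ge k_0$.

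{\bf (3) The case $1\le k<k_0$.} Apply the interpolation inequality
\[
\|\nabla'^kf\|_{L^p}\lesssim\rho^{-k}\|f\|_{L^p}+\rho^{k_0-k}\|\nabla'^{k_0}f\|_{L^p}
\]
to $f=\partial_1^{n-k}u$, with $\rho=n^{1/(2k_0)}/\lambda$. By \eqref{stirling}, \eqref{pure} and \eqref{mixed}, the right-hand side is $O(n^{-k/(2k_0)}m_{n,p})\|u\|_{L^p}$.
\end{proof}

\section{Best constants: Proof of Theorem \ref{thm-2}}

By Lemma \ref{lem-mixed} and the symmetry between the coordinates, it is enough to study $\partial_1^nu$.

\subsection{The model equation and rigidity}

\begin{lemma}\label{lem-model}
\begin{itemize}
\item[(a)] For $u=u_*(x_1)$ we have $\sup_x|G(t,x)|\to A_*$ as $t\to\infty$.
\item[(b)] For fixed $h\ge0$ and $r\in\R$, as $n\to\infty$,
\[
\Big|\sum_{k\ge0}q(k+h)(\sigma(k+h))^ne^{-ik\sigma\ell_nr}\Big|\sim A_*m_ne^{-r^2/2}.
\]
\item[(c)] Every bounded solution of \eqref{eq} with coefficients \eqref{model} is a multiple of $u_*(x_1)$.
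\end{itemize}
\end{lemma}

\begin{proof}
(a) The supremum equals $E^{-1}\sum_k\sigma kq(k)\lambda^k$, and $kq(k)\sim k^\nu\nu^k/(\Gamma(\nu)k!)$. By the concentration of the Poisson distribution, the sum is asymptotic to $\sigma(\nu\lambda)^\nu e^{\nu\lambda}/\Gamma(\nu)=A_*E$.

(b) As $\xi\to\infty$, Stirling's formula gives, uniformly in $n$,
\[
q(\xi)(\sigma\xi)^n\sim\frac{\xi^{\nu-3/2}}{\sqrt{2\pi}\,\Gamma(\nu)}e^{f_n(\xi)},\qquad f_n(\xi)=(n-\xi)\log(\sigma\xi)+\xi.
\]
The function $f_n$ is concave, with maximum $n\log\lambda_n-n+\nu\lambda_n$ at $\xi=\nu\lambda_n$. For $\xi\sim\nu\lambda_n$ we have $f_n''(\xi)\sim-(\sigma\ell_n)^2$. Also $\ell_n\to0$ and $\ell_n\lambda_n=\sqrt n$. By concavity, the terms with $|k-\nu\lambda_n|>n^{1/4}/\ell_n$ are negligible. In the variable $\eta=\sigma\ell_n(k+h-\nu\lambda_n)$, the other terms form a Riemann sum, with a Gaussian majorant, for $\int e^{-\eta^2/2-ir\eta}\d\eta$. This gives (b).

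(c) The Fourier transform of the equation is
\[
|\xi|^2\hat u(\xi)=(1-\sigma-\xi_1)\hat u(\xi+\sigma e_1).
\]
Let $\phi\in C_c^\infty$ be supported away from the points $-k\sigma e_1$, $k\ge0$. Iteration gives $\langle\hat u,\phi\rangle=\langle\hat u,\phi_m(\cdot-m\sigma e_1)\rangle$, where
\[
\phi_m(\xi)=\phi(\xi)\prod_{k=0}^{m-1}\frac{1-\xi_1-(k+1)\sigma}{|\xi+k\sigma e_1|^2}.
\]
On the support of $\phi$, the $k$th factor is $O(1/k)$ in every $C^l$ norm. Thus $|\langle\hat u,\phi\rangle|\le\|u\|_{L^\infty}\|\hat\phi_m\|_{L^1}\to0$. So $\hat u$ is supported on the points $-k\sigma e_1$. As $u$ is bounded, $\hat u$ is a sum of point masses, and the equation determines all of them from the mass at $0$.
\end{proof}

We say that $\omega$ is a \emph{model triple with shift $\theta\in[0,P)$} if $(W,V)=(W_*,V_*)(\cdot-\theta e_1)$. For any $\omega\in\cX$, define the closed set
\[
Z(\omega)=\{x:\ a(t,x)=c(t,x)=1\text{ and }\nabla'a(t,x)=0\text{ for all }t>0\}.
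\]
For a model triple, $Z(\omega)=\{x:x_1\in\theta+P\Z\}$ and $Z(\tilde\omega)=\emptyset$.

\begin{lemma}\label{lem-rigid}
\begin{itemize}
\item[(a)] Suppose that $\omega_j\to\omega$ in $\cX$, $t_j\to\infty$, $x_j\to x$ and $|G_j(t_j,x_j)|\to A>0$. Then $x\in Z(\omega)$ and
\begin{equation}\label{amp}
A\le\liminf_{t\to\infty}\sup_y|G(t,y)|.
\end{equation}
\item[(b)] If the projection of $Z(\omega)$ to $\R^{d-1}$ has positive measure, then $\omega$ is a model triple.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $x=(s,x')$. Lemma \ref{lem-window} and \eqref{harnack} give $|1-a_j(1,x_j)|\le t_jw(t_j)\to0$. Consider $F(z,y')=ie^{i\sigma(z-s)}W_1(z,y')$ for $z$ in the upper half-plane. It satisfies $|F|\le1$ and $F(s+i,x')=1$, so $F(\cdot,x')\equiv1$. Then $\re F$ is maximal at $y'=x'$, so $\nabla'F(z,x')$ is purely imaginary. Being holomorphic in $z$, it equals a constant $i\eta$ with $\eta\in\R^{d-1}$. Hence, uniformly in $t>0$,
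\begin{equation}\label{taylor}
a(t,s,x'+h)=1+i\eta\cdot h+O(|h|^2).
\end{equation}

Let $j\to\infty$ in \eqref{FK}, using the same Brownian motion for every $j$. Fatou's lemma and the bound $|G_j(\tau,y)|\lesssim e^{|y|}$ give
\[
A^2\le\mathbb E\Big[|G(\tau,X_\tau)|^2e^{-\int_\tau^\infty D(t,X_t)\d t}\Big]+C\lambda(\tau)^{-1/7}e^{2|x|},
\]
where now $X_t=x+(0,Y_t)$ and $Y_t=\mathbf B(2\nu/\lambda(t))$. Letting $\tau\to\infty$ proves \eqref{amp}. Since $A>0$, it also shows that $\int_{t_0}^\infty D(t,X_t)\d t<\infty$ with positive probability.

The integrals $\int_{t_0}^\infty|Y_t|\d t$ and $\int_{t_0}^\infty\lambda|Y_t|^4\d t$ have finite expectation. By \eqref{taylor} and the Lipschitz bound on $c$, it follows that
\[
\int_{t_0}^\infty\big(1-\re c(t,x)\big)\d t+\int_{t_0}^\infty\lambda|\eta\cdot Y_t|^2\d t<\infty
\]
with positive probability. By \eqref{harnack}, the first integral diverges unless $c(1,x)=1$, and in that case $c(\cdot,x)\equiv1$. The process $\sqrt{\lambda(t)}\,Y_t$ is a stationary Ornstein--Uhlenbeck process. By the ergodic theorem, the second integral diverges almost surely unless $\eta=0$. Thus $x\in Z(\omega)$.

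(b) Let $F(z,x')=ie^{i\sigma z}W_1(z,x')$. For $x'$ in the projection and all real $z$, we have $|F|=1$, $\partial_zF=0$, $\nabla'F=0$ and $V=-iW_1$. A real-analytic function that vanishes on a set of positive measure vanishes identically. Hence $F$ is a constant of modulus one, and $V=-iW_1$ everywhere. Finally, $|W|\le1$ forces $W'=0$.
\end{proof}

\subsection{The case $1\le p<\infty$}\label{sec-p}

Here we prove that
\begin{equation}\label{upper}
\limsup_{n\to\infty}M_n/m_{n,p}\le\gamma_p.
\end{equation}
Call $\omega\in\cX$ \emph{bad} if $\omega$ or $\tilde\omega$ is a model triple, with shift $\theta$, whose solution is not a multiple of $u_*(x_1-\theta)$. Put
\[
\phi(s)=(1-|s|/P)_+,\quad\chi(x)=\phi(s)1_{[0,1]^{d-1}}(x'),\quad\Psi_n(\omega)=m_{n,p}^{-p}\int|\partial_1^nu|^p\chi\d x.
\]
Note that $\sum_k\phi(s+kP)=1$ and $\int\chi=P$. The functions $\Psi_n$ are continuous on $\cX$, and they are uniformly bounded by Proposition \ref{prop-profile}.

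\begin{lemma}\label{lem-usc}
If $\omega_j\to\omega$, $n_j\to\infty$ and $\omega$ is not bad, then
\[
\limsup_{j\to\infty}\Psi_{n_j}(\omega_j)\le\gamma_p^p\int|u|^p\chi\d x.
\]
\end{lemma}

\begin{proof}
Fix $x'\in[0,1]^{d-1}$, and consider the measures $m_{n_j,p}^{-p}|\partial_1^{n_j}u_j(s,x')|^p\d s$ on $\R$. We apply Proposition \ref{prop-profile} to translates of $\omega_j$. It shows that these measures are locally bounded, uniformly in $j$ and $x'$. It also shows that any vague limit point is a locally finite sum of atoms $A^p\delta_s$. For each atom, Lemma \ref{lem-rigid}(a) applies along a subsequence, either to $\omega_j$ at $(s,x')$ or to $\tilde\omega_j$ at $(-s,x')$.

If neither $\omega$ nor $\tilde\omega$ is a model triple, then by Lemma \ref{lem-rigid}(b) there are no atoms for almost every $x'$. Hence $\Psi_{n_j}(\omega_j)\to0$.

Otherwise we may assume, by symmetry, that $\omega$ is a model triple and $u=\beta u_*(x_1-\theta)$. The atoms lie in $\theta+P\Z$, and $A\le|\beta|A_*$ by \eqref{amp} and Lemma \ref{lem-model}(a). Integrating against $\phi$ and using Fatou's lemma in $x'$, we get
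\[
\limsup_{j\to\infty}\Psi_{n_j}(\omega_j)\le|\beta|^pA_*^p=\gamma_p^p\int|u|^p\chi\d x.\qedhere
\]
\end{proof}

Let $n_j\to\infty$, and let $u_j$ be solutions with coefficients $W_j,V_j$ and $\|u_j\|_{L^p}=1$. Let $\mu_j$ be the image of the measure $(\cN u_j(y))^p\d y$ under the map
\[
y\longmapsto\Big(\frac{u_j(y+\cdot)}{\cN u_j(y)},\,W_j(y+\cdot),\,V_j(y+\cdot)\Big)\in\cX.
\]
The total masses are bounded, so we may assume that $\mu_j\to\mu$ weakly. By construction, $\int|u(x)|^p\d\mu_j=1$ for each $x$. Passing to the limit,
\begin{equation}\label{stat}
\int_{\cX}|u(x)|^p\d\mu(\omega)=1\qquad\text{for every }x\in\R^d.
\end{equation}

We claim that $\mu$-almost no triple is bad. For a model triple $\omega$, put $U_\omega=u(\cdot+\theta e_1)$; the shift $\theta$ is a Borel function of $\omega$. By \eqref{interior}, $|U_\omega(x)|\lesssim\int_{B_{P+1}(x)}|u|$. Let $\mathcal S$ be any Borel set of model triples. Then \eqref{stat} shows that $\int_{\mathcal S}U_\omega\d\mu$ is a \emph{bounded} solution with coefficients \eqref{model}. By Lemma \ref{lem-model}(c),
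\[
\int_{\mathcal S}\Big(U_\omega(x)-U_\omega(0)\frac{u_*(x_1)}{u_*(0)}\Big)\d\mu(\omega)=0.
\]
Since $\mathcal S$ is arbitrary, for almost every model triple the integrand vanishes at all $x\in\mathbb Q^d$, and hence at all $x$. The same argument applies after reflection. This proves the claim.

Let $\Phi_m$ be the upper semicontinuous envelope of $\sup_{n\ge m}\Psi_n$. These functions are uniformly bounded and decrease in $m$. By Lemma \ref{lem-usc} and the claim, $\lim_m\Phi_m\le\gamma_p^p\int|u|^p\chi$ almost everywhere. By weak convergence and \eqref{stat},
\[
\limsup_{j\to\infty}\frac{P\|\partial_1^{n_j}u_j\|_{L^p}^p}{m_{n_j,p}^p}=\limsup_{j\to\infty}\int\Psi_{n_j}\d\mu_j\le\lim_{m\to\infty}\int\Phi_m\d\mu\le P\gamma_p^p.
\]
This proves \eqref{upper}.

\subsection{The case $p=\infty$}

Let $\mathcal G(t)$ be the supremum of $|G(t,x)|$ over all $x$, all coefficients satisfying \eqref{coef}, and all solutions with $\|u\|_{L^\infty}\le1$. By translation, it is enough to take $x=0$. These triples belong to $\cX$ after $u$ is divided by a fixed constant. Hence \eqref{FK} gives
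\[
\mathcal G(T)^2\le\mathcal G(\tau)^2+C\lambda(\tau)^{-1/7},\qquad t_0\le\tau\le T.
\]
Thus $\mathcal G(t)$ has a finite limit $\gamma$, and $\gamma\ge\gamma_\infty>0$ by Lemma \ref{lem-model}(a).

Proposition \ref{prop-profile} gives $\limsup M_n/m_n\le\gamma$. Conversely, for each $n$ choose a solution with $\|u\|_{L^\infty}\le1$ and $|G(T_n,0)|=\gamma+o(1)$. By Lemma \ref{lem-window}, Lemma \ref{lem-profile} applies with $s_1=0$. Then \eqref{prof-1} and Proposition \ref{prop-profile} give $|\partial_1^nu(s_0,0)|\ge(\gamma-o(1))m_n$. Therefore $M_n/m_n\to\gamma$.

Now let $d=1$. A subsequence of these triples converges to a triple with $\|u\|_{L^\infty}\le1$. It is a model triple by Lemma \ref{lem-rigid}. By Lemma \ref{lem-model}(c), $u=\beta u_*(\cdot-\theta)$ with $|\beta|\le1/\|u_*\|_{L^\infty}$. Now \eqref{amp} gives $\gamma\le|\beta|A_*\le\gamma_\infty$. So \eqref{upper} also holds for $d=1$, $p=\infty$.

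\subsection{Sharpness}

We complete the proof with two constructions.

\begin{proof}[Proof of Theorem \ref{thm-2}(i)]
Lemma \ref{lem-model}(b) with $h=0$ and Fatou's lemma give
\[
\liminf_{n\to\infty}\|u_*^{(n)}\|_{L^p(0,P)}/m_{n,p}\ge A_*.
\]
In view of \eqref{upper}, it remains to prove the first inequality in (i). For $p=\infty$ it is immediate.

Let $p<\infty$, and put
\[
\psi(x)=-\sum_{j=1}^d\int_0^{x_j}\int_0^r\frac{\sin\rho}\rho\d\rho\d r,\qquad\psi_\varepsilon(x)=\psi(\varepsilon x).
\]
Then $e^\psi$ decays exponentially, and $\nabla\psi$ is bounded and of exponential type one in each variable. The function $U_\varepsilon=e^{\psi_\varepsilon}u_*(x_1)\in L^p(\R^d)$ solves \eqref{eq} with
\[
W=W_*+2\nabla\psi_\varepsilon,\qquad V=V_*-W_*\cdot\nabla\psi_\varepsilon+\Delta\psi_\varepsilon-|\nabla\psi_\varepsilon|^2.
\]
These coefficients are bounded by $1+C\varepsilon$ and have type at most $\sigma+2\varepsilon$ in each variable. By Bernstein's inequality, $U_\varepsilon(x/(1+C'\varepsilon))$ solves an equation satisfying \eqref{coef} if $C'$ is large enough. For every fixed $n\ge0$, periodic averaging gives
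\[
\lim_{\varepsilon\to0}\varepsilon^d\|\partial_1^nU_\varepsilon\|_{L^p}^p=P^{-1}\|e^\psi\|_{L^p}^p\|u_*^{(n)}\|_{L^p(0,P)}^p.
\]
The required inequality follows by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}(ii)]
Write $y=x_2$. For small $\varepsilon>0$, let
\[
\rho(y)=\frac\varepsilon2(1-\cos\sigma y),\qquad W=W_*,\qquad V=-(1-\rho)e^{-i\sigma x_1}-\rho.
\]
Since $|V|\le1$, Bernstein's inequality gives \eqref{coef}.

Let $f_0$ be the principal $P$-periodic eigenfunction of $\partial_y^2+\rho$, with eigenvalue $\xi_0^2$, $\xi_0>0$. Perturbation of the simple eigenvalue $0$ gives $\xi_0^2=\varepsilon/2+O(\varepsilon^2)$ and, after normalization, $f_0=1+O(\varepsilon)$ uniformly. Put $\xi_k=\xi_0+k\sigma$, and define periodic functions $f_k$ by
\[
(\xi_k^2-\partial_y^2-\rho)f_k=(\xi_{k-1}+1-\rho)f_{k-1},\qquad k\ge1.
\]
The operator on the left has a positive inverse and maps $f_0$ to $(\xi_k^2-\xi_0^2)f_0$. With $h=\nu\xi_0$, we obtain
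\begin{equation}\label{fk-up}
0\le f_k\le f_0\prod_{j=1}^k\frac{\xi_{j-1}+1}{\xi_j^2-\xi_0^2}\le(1+C\varepsilon)\frac{q(k+h)}{q(h)}.
\end{equation}
Thus $u=\sum_{k\ge0}f_k(x_2)e^{-i\xi_kx_1}$ is a bounded solution of \eqref{eq}.

For a lower bound on $f_k(0)$, put $g_k=f_kq(h)/q(k+h)$ and $R_k=\xi_k^2(\xi_k^2-\partial_y^2)^{-1}$. The operator $R_k$ preserves positivity and constants, and
\[
g_k\ge R_k\Big[\Big(1-\frac\rho{\xi_{k-1}+1}\Big)g_{k-1}\Big].
\]
By induction,
\[
g_k\ge(\min f_0)\Big(1-\sum_{j=1}^k\frac{R_k\cdots R_j\rho}{\xi_{j-1}+1}\Big).
\]
Moreover,
\[
R_k\cdots R_j\rho(0)=\frac\varepsilon2\Big(1-\prod_{l=j}^k\frac{\xi_l^2}{\xi_l^2+\sigma^2}\Big)\le\frac\varepsilon2\sum_{l\ge j}\frac1{l^2}\le\frac\varepsilon j.
\]
Hence $g_k(0)\ge1-C\varepsilon$ for all $k$.

Let $\Sigma(h)=\sum_{k\ge0}q(k+h)$, so that $\Sigma(0)=\|u_*\|_{L^\infty}$. We have $|\partial_1^nu(0)|=\sum_k\xi_k^nf_k(0)$. By \eqref{fk-up} and Lemma \ref{lem-model}(b),
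\begin{equation}\label{gain}
\gamma\ge\liminf_{n\to\infty}\frac{|\partial_1^nu(0)|}{m_n\|u\|_{L^\infty}}\ge(1-C\varepsilon)\frac{A_*}{\Sigma(h)}.
\end{equation}
The series and integral representations of Tricomi's function $U(\nu,1,\nu)$, see \cite[(13.2.9) and (13.4.4)]{NIST}, give
\begin{align*}
\Sigma'(0)&=\sum_{k\ge0}q(k)\Big(\log\nu+\frac{\Gamma'}\Gamma(k+\nu)-2\frac{\Gamma'}\Gamma(k+1)\Big)\\
&=-\Gamma(\nu)U(\nu,1,\nu)=-\int_0^\infty e^{-\nu r}r^{\nu-1}(1+r)^{-\nu}\d r<0.
\end{align*}
Since $h\sim\nu\sqrt{\varepsilon/2}$, the right-hand side of \eqref{gain} exceeds $A_*/\Sigma(0)=\gamma_\infty$ when $\varepsilon$ is small.
\end{proof}

\end{document}
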